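\documentclass[11pt,runningheads,orivec]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Routes}{\mathcal S}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lev}{\operatorname{lev}}
\newenvironment{proofof}[1]{\par\smallskip\noindent\textit{Proof of #1.}\ }{\hfill$\square$\par\smallskip}

\begin{document}

\title{When Do Traffic Reports Help?\\Public Signals in Routing Games with Few States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Public Signals in Routing Games with Few States}
\institute{}
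\maketitle

\begin{abstract}
\normalsize
Navigation services report road conditions before drivers choose their routes.
This paper studies how a public signal changes equilibrium travel cost when latencies are affine with uncertain offsets.
Finding the best signal was known to be hard with many states, and tractable with two states under further restrictions on the instance.
We settle the two-state problem.
It is NP-complete, even with one commodity and one uncertain edge.
The analysis starts from a slope test, which expresses each kink of the equilibrium cost through an electrical flow.
Edges with zero slope jump can switch on and off without affecting the cost.
Using such edges, we realize every function of the belief computed by a ReLU program as the equilibrium cost of a network of polynomial size, up to positive scaling and a constant.
The two-state problem is also NP-complete on parallel links with many commodities, and it is NP-hard when the uncertainty concerns demand.
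For uncertain offsets and any fixed number of states, it has a fully polynomial-time approximation scheme.
The slope test also classifies the multi-commodity congestion games in which public information never raises cost.
Each commodity must have series-parallel routes, and overlapping blocks of different commodities must coincide.

\keywords{Information Design \and Wardrop Equilibrium \and Computational Complexity}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Drivers often choose routes after hearing a public report.
A navigation service may announce an accident on a bridge, and a road authority may post a warning about ice on a mountain pass.
The uncertainty in these examples is small.
One road is affected, and its condition is either good or bad.

The response to a report need not be efficient.
Each driver minimizes her own travel time and ignores the delay she imposes on others.
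A report can therefore raise total travel time, and a service that wants to reduce congestion may prefer to disclose only part of what it knows~\cite{Arnott1991,Das2017}.
We study the following question.

\begin{center}
\textit{When can a public signal raise travel cost, and how hard is it to find the best signal?}
\end{center}

The model is a nonatomic congestion game with affine latencies.
An unknown state determines the offset of each latency function.
A public signal moves the common belief about the state, and traffic settles at the Wardrop equilibrium for that belief.
The equilibrium minimizes the Beckmann potential, while the service evaluates expected total travel cost.

Bhaskar, Cheng, Ko, and Swamy~\cite{Bhaskar2016} proved that optimal signaling is NP-hard when the number of states grows with the instance.
Griesbach, Hoefer, Klimm, and Koglin~\cite{Griesbach2022} obtained three positive results.
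With two states, an optimal signal can be computed efficiently if only polynomially many equilibrium supports occur.
On parallel links, it can be computed efficiently if the numbers of states and commodities are both fixed.
With one commodity, full revelation is optimal in every instance exactly when the network is series-parallel.
These results leave open the complexity of the general two-state problem, the case of many commodities on parallel links, and the classification beyond one commodity.
To our knowledge, none of the three has been resolved.

Our method comes from recent work of Chen, Lin, and Huang~\cite{ChenLinHuang2026} on AI advice.
They consider an agent who optimizes one objective and is evaluated by another.
They treat the evaluated outcome as a function of the belief and determine its curvature from the slope jumps at boundaries between active sets.
Routing has the same separation of objectives, with the used routes as the active set.

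The paper has three main results.
First, we derive the slope test for routing and use it to classify all route structures on which public information never raises cost.
The classification covers any number of commodities and does not require the routes to come from a graph.

Second, we prove that optimal signaling with two states is NP-complete, even in an acyclic single-commodity network with one uncertain edge.
The slope test identifies edges whose entry has no effect on cost.
We assemble these edges into exact arithmetic circuits, so that the equilibrium cost can take any prescribed piecewise-affine shape.

Third, we prove that the two-state problem is NP-complete on parallel links when the number of commodities is part of the input.
This holds with unit slopes and at most two links per commodity.
Thus, unless $\mathrm{P}=\mathrm{NP}$, neither the restriction on supports nor the restriction on commodities in~\cite{Griesbach2022} can be dropped.

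We also give a fully polynomial-time approximation scheme (FPTAS) for every fixed number of states, and we extend the hardness result to uncertain demand.

\subsection{Related Work}

The paper draws on work about signaling in congestion games, endogenous responses to advice, Braess's paradox, and parametric optimization.

\paragraph{Signaling in Congestion Games.}
Bayesian persuasion reduces signal design to an envelope of a function on beliefs~\cite{KamenicaGentzkow2011}.
For affine routing games with many states, it is NP-hard to approximate the optimal cost within any constant factor below $4/3$~\cite{Bhaskar2016}.
The work nearest to ours is~\cite{Griesbach2022}.
It establishes that the cost is piecewise affine in the belief and that signaling becomes a linear program once the supports are fixed.
It also shows that two states can generate exponentially many supports, which rules out efficient enumeration but not other algorithms.
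A companion paper treats unknown demand and gives an FPTAS for two demand levels~\cite{Griesbach2024}.
We prove that exact optimization is hard in both models.

\paragraph{Endogenous Responses to Advice.}
Chen, Lin, and Huang~\cite{ChenLinHuang2026} show that advice never lowers decision quality exactly when a continuation value is convex.
For classification with Shannon costs, they test convexity one entering label at a time.
Theorem~\ref{thm:slope} follows their argument, with faces of a polytope in place of sets of labels.
The conclusions differ for two states.
Their continuation value is then always convex, whereas ours can have any piecewise-affine shape.

\paragraph{Braess's Paradox.}
Steinberg and Zangwill~\cite{Steinberg1983} computed the effect of one new route on equilibrium cost, and our slope jump is a geometric form of that calculation.
Series-parallel structure excludes Braess's paradox for one commodity~\cite{Milchtaich2006}.
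Conditions on coincident blocks appear in multi-commodity versions of the paradox~\cite{ChenDiaoHu2016} and in a model where drivers know different sets of roads~\cite{Acemoglu2018}.
Matroid games are also immune to the paradox~\cite{Fujishige2017}, yet Example~\ref{ex:captive} shows that a public signal can harm them.

\paragraph{Parametric Optimization.}
Klimm and Warode~\cite{Klimm2022} trace parametric equilibria by means of electrical flows.
Exponentially long one-parameter solution paths can encode NP-hard problems in minimum-cost flow~\cite{Disser2019} and in bilevel linear programming~\cite{Sugishita2025}.
Our reductions share this principle, and one of them uses a Cantor-set encoding of bits familiar from neural computation~\cite{Siegelmann1995}.
The new step is to carry out the computation with affine latencies and to make the total cost report only its output.

\section{Model}
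\label{sec:model}

Section~\ref{subsec:prelim} describes routing under known latencies.
Section~\ref{subsec:signals} adds uncertainty and public signals.
Section~\ref{subsec:benchmark} defines the comparisons and the computational problem.

\subsection{Preliminaries: Routing with Affine Latencies}
\label{subsec:prelim}

Let $E$ be a finite set of resources.
Each of finitely many commodities $i$ has a demand $d_i\ge0$, not all zero, and a nonempty family $\Routes_i$ of routes.
A route is a nonempty subset of $E$, and no route in $\Routes_i$ contains another.
We call $(\Routes_i)_i$ the \emph{route structure}.
In a \emph{network game}, $\Routes_i$ consists of the simple $s_i$--$t_i$ paths of a directed multigraph.
In a \emph{parallel-link game}, every route is a single resource, and each commodity has its own set of available links.

The feasible loads form the polytope
\[
P=\sum\nolimits_i d_iP_i,
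\qquad
P_i=\conv\{\one_p:p\in\Routes_i\}.
\]
Resource $e$ has latency $a_ex_e+b_e$ at load $x_e$, with slope $a_e>0$ and offset $b_e\ge0$.
Write $A=\operatorname{diag}(a)$, $\langle x,y\rangle=\sum_ea_ex_ey_e$, and $\|x\|^2=\langle x,x\rangle$.
The ordinary scalar product is $x\cdot y$.

A load $x\in P$ is a \emph{Wardrop equilibrium} if all demand travels on shortest routes.
Equivalently, $x$ minimizes $y\mapsto(Ax+b)\cdot y$ over $P$.
The equilibrium load $x(b)$ is the unique minimizer over $P$ of the Beckmann potential $\Phi_b(x)=\frac12\|x\|^2+b\cdot x$~\cite{Beckmann1956}.
Its total cost is the continuous function
\begin{equation}
K(b)=\|x(b)\|^2+b\cdot x(b).
\label{eq:cost}
\end{equation}

\subsection{Routing after a Public Signal}
\label{subsec:signals}

A state $\theta\in\Theta$, with $|\Theta|=k\ge2$, is drawn from a prior $\mu^0$ and determines the offset vector $b^\theta\ge0$.
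At belief $\mu\in\Delta(\Theta)$, drivers respond to the expected offsets $b(\mu)=\sum_\theta\mu_\theta b^\theta$.
The expected total cost is then the \emph{continuation cost}
\[
C(\mu)=K(b(\mu)).
\]
With two states, we identify a belief with the probability $\mu\in[0,1]$ of the second state.

We describe a public signal by its posterior split, which is a finite list of beliefs $\mu^j$ with probabilities $\alpha_j$ such that $\sum_j\alpha_j\mu^j=\mu^0$.
Every such list is induced by some signal~\cite{KamenicaGentzkow2011}.
The cost of the signal is $\sum_j\alpha_jC(\mu^j)$, and a signal of least cost is \emph{optimal}.

\subsection{No-Signal Benchmark and Cost Comparisons}
\label{subsec:benchmark}

Without a signal, the cost is $C(\mu^0)$.

\begin{definition}[Harmful Signals and Information Safety]
A signal is \emph{harmful} if its cost exceeds $C(\mu^0)$.
A route structure is \emph{information-safe} if no choice of demands, slopes, states, offsets, and prior admits a harmful signal.
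\end{definition}

\begin{definition}[Signaling Problem]
An instance of \textsc{Signaling} consists of a network game or a parallel-link game, state-dependent offsets, a prior, and a target cost.
All numbers are rational and written in binary.
The question is whether some signal has cost at most the target.
\end{definition}

For these games, $C(\mu)$ can be computed exactly in polynomial time at every rational belief, because convex quadratic programs are solvable in polynomial time~\cite{Kozlov1980}.

\section{Characterization for General Congestion Games}
\label{sec:characterization}

Section~\ref{subsec:slope} develops the slope test for fixed demands and slopes.
Section~\ref{subsec:safe} turns it into a condition on routes alone.
Section~\ref{subsec:captive} exhibits harm with two links.

\subsection{Active-Face Slope Test}
\label{subsec:slope}

The \emph{active face} at $b$ is the face of $P$ that contains $x(b)$ in its relative interior.
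A face is \emph{admissible} if it is the set of minimizers of $y\mapsto c\cdot y$ over $P$ for some strictly positive vector $c$.
For a nonempty face $F$, let $z_F$ be the point of least norm in the affine hull $\aff F$.
We call $z_F$ the \emph{electrical flow} of $F$.
For one commodity in an acyclic network, it is the current through the used edges when the slopes are resistances and edge directions are ignored.
It need not lie in $F$.
Define
\[
K_F(b)=\|z_F\|^2+b\cdot z_F .
\]

\begin{theorem}[Slope Test for Routing]
\label{thm:slope}
Fix the route structure, the demands, and the slopes.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $F$ is the active face at $b$, then $K(b)=K_F(b)$.
If also $F'$ is a facet of $F$, and $h$ is the signed distance from $\aff F'$ within $\aff F$ that is nonnegative on $F$, then
\begin{equation}
K_F(b)-K_{F'}(b)=-h(z_F)\,h(x(b)).
\label{eq:jump}
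\end{equation}
\item If $z_F\in F$ for every admissible face $F$, then $K$ is concave on $\R^E_+$.
For all offsets and priors, no signal is harmful and full revelation is optimal.
\item If $z_F\notin F$ for some admissible face $F$, there are two equally likely offset vectors for which full revelation is harmful.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:slope} contains the proof.
In Eq.~\eqref{eq:jump}, the factor $h(x(b))$ measures how much traffic has moved onto newly used routes.
The factor $h(z_F)$ records whether the electrical flow would use them in the same direction.
Entry along the electrical flow bends the cost downward, and entry against it bends the cost upward.
When $h(z_F)=0$, entry redistributes traffic and leaves the cost formula unchanged.
This last case is the basis of Section~\ref{subsec:universal}.

\subsection{Information-Safe Route Structures}
\label{subsec:safe}

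A \emph{cut} of a route family is an inclusion-minimal set of resources that meets every route.
For families on disjoint resources, the \emph{parallel composition} is their union.
The \emph{series composition} consists of all unions of one route from each family.
A family is \emph{series-parallel} if it is built from one-resource families $\{\{e\}\}$ by these two operations.
These are the path families of series-parallel networks.

Join two cuts of a commodity when they intersect.
Each connected component of cuts defines a \emph{block}, namely the family of minimal sets that meet all cuts in the component.
Every route family is the series composition of its blocks.
In a series-parallel network, the blocks are the pieces between consecutive nodes that all routes visit.

\begin{theorem}[Classification of Information-Safe Structures]
\label{thm:safe}
For any route structure, the following are equivalent.
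\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The structure is information-safe.
\item Full revelation is optimal for all demands, slopes, states, offsets, and priors.
\item For every cut $T$ of any commodity and every commodity $j$, the number $|p\cap T|$ is the same for all $p\in\Routes_j$.
\item Every family $\Routes_i$ is series-parallel, and any two blocks of any commodities are identical or share no resource.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:safe}.
The single-commodity network case is due to~\cite{Griesbach2022}.
The main step is the implication from (i) to (iii).
As the slopes vary, the electrical flow approaches every minimal-support point of the relevant affine space.
The slope test forces all these points to be feasible, and this leads to the counting condition on cuts.

\subsection{A Minimal Failure: Two Links with Captive Traffic}
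\label{subsec:captive}

Series-parallel routes for each commodity are not sufficient.

\begin{example}[Captive Traffic]
\label{ex:captive}
A highway has latency $x_1$ and a side road has latency $x_2+b$, where $b\in\{0,4\}$ with equal probability.
Three units of trucks must use the highway.
One unit of cars may use either road.

\emph{No-signal benchmark.}
The expected offset is $2$.
The loads are $(3,1)$, both latencies equal $3$, and the cost is $12$.

\emph{Full revelation.}
At $b=0$, the loads are $(3,1)$ and the cost is $10$.
At $b=4$, the loads are $(4,0)$ and the cost is $16$.

\emph{Comparison.}
Revealing the state raises expected cost from $12$ to $13$.
\end{example}

The electrical flow of the whole polytope is $(2,2)$, which is infeasible because trucks cannot leave the highway.
Cars that enter the highway therefore create an upward kink.
The game is a matroid game, so it is immune to Braess's paradox~\cite{Fujishige2017}.

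\section{Application: Optimal Signaling with Two States}
\label{sec:application}

We now turn from route structures to individual instances.
Section~\ref{subsec:universal} determines which continuation costs can occur.
Section~\ref{subsec:hard} derives hardness for one commodity, and Section~\ref{subsec:links} treats parallel links.

\subsection{Realizing Piecewise-Affine Costs}
\label{subsec:universal}

A \emph{ReLU program} takes $k-1$ coordinates of the belief as inputs and executes a list of instructions.
Each instruction computes either $cu+c'u'+c''$ or $u^+=\max\{u,0\}$, where $u,u'$ are earlier values and $c,c',c''$ are rational constants.
The last value is the output.
Every continuous piecewise-affine function with rational pieces has such a program, since it is a maximum of minima of its pieces~\cite{Ovchinnikov2002}.
A short program can have exponentially many pieces.

\begin{theorem}[Universality of Continuation Costs]
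\label{thm:universal}
Let a ReLU program compute $f:\Delta(\Theta)\to\R$.
In polynomial time, one can construct an acyclic single-commodity network game and rational numbers $C_0$ and $\eta>0$ such that
\[
C(\mu)=C_0+\eta f(\mu)
\qquad\text{for all }\mu\in\Delta(\Theta).
\]
Only $k-1$ edges have state-dependent offsets.
\end{theorem}

Appendix~\ref{app:universal} gives the construction.
We first connect every internal node to the source and the sink by two edges of equal slope.
All internal nodes then have the same electrical potential, so the electrical flow vanishes on edges between them.
By the slope test, these edges can switch without affecting the cost.
We use them as gates and store each program value, together with its negative, in the shortest-path distances of two nodes.
Companion gates cancel the nonlinear feedback of each gate on its inputs.
Finally, we make the two slopes unequal at the output node, so that the cost follows this node alone.

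\subsection{One Commodity and One Uncertain Edge}
\label{subsec:hard}

A ReLU program can read the digits of a belief as a truth assignment and evaluate a formula on it.

\begin{theorem}[Two-State Signaling Is NP-Complete]
\label{thm:hard}
\textup{\textsc{Signaling}} is NP-complete, even for an acyclic single-commodity network with two equally likely states and one edge whose offset depends on the state.
Under the same restrictions, deciding whether a harmful signal exists is NP-complete, and deciding whether full revelation is optimal is coNP-complete.
\end{theorem}

The reduction appears in Appendix~\ref{app:hard}.
An unsatisfiable formula yields a constant continuation cost.
A satisfying assignment creates a dip at the belief that encodes it.
Any signal that improves on full revelation must place a posterior in such a dip.

\subsection{Parallel Links with Many Commodities}
\label{subsec:links}

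Hardness does not require a complicated graph.
It can also arise from overlapping access to parallel links.

\begin{theorem}[Hardness on Parallel Links]
\label{thm:links}
\textup{\textsc{Signaling}} is NP-complete for parallel-link games with two equally likely states, unit slopes, and at most two available links per commodity.
\end{theorem}

Appendix~\ref{app:links} proves the theorem.
A commodity with two links compares their latencies and moves its demand to the cheaper one.
With rapidly decreasing demands, these comparisons form a threshold circuit.
Captive traffic, as in Example~\ref{ex:captive}, then makes the output link dominate the variation in total cost.

\section{Discussion and Extension}
\label{sec:discussion}

Section~\ref{subsec:approx} shows that the preceding hardness is confined to high precision.
Section~\ref{subsec:demand} moves the uncertainty from latencies to demand.

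\subsection{Approximation}
\label{subsec:approx}

The relative cost differences in our reductions are exponentially small.
Unless $\mathrm{P}=\mathrm{NP}$, this cannot be avoided.

\begin{proposition}[Approximation with Few States]
\label{prop:fptas}
Fix the number of states.
For network games and parallel-link games with any number of commodities, a signal of cost at most $1+\varepsilon$ times the optimum can be computed in time polynomial in the input length and $1/\varepsilon$.
\end{proposition}

Appendix~\ref{app:fptas} shows that a small relative change in offsets causes a small relative change in cost.
A linear program over a geometric grid of beliefs is then sufficient.
Belief discretization is also the approach of~\cite{Griesbach2024} for two demand levels.

\subsection{Extension: Unknown Demand}
\label{subsec:demand}

In the model of~\cite{Griesbach2024}, there is one commodity, latencies are known, and the state is the demand $d$.
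Drivers choose routes in proportions that depend only on the signal.
A driver who is present weights each state by its posterior probability times its demand.
At belief $\mu$, the route proportions are therefore those of the Wardrop equilibrium for demand $\E_\mu[d^2]/\E_\mu[d]$.
If $L(d)$ denotes the equilibrium route latency at demand $d$, the continuation cost is
\begin{equation}
C(\mu)=\E_\mu[d]\;L\!\left(\frac{\E_\mu[d^2]}{\E_\mu[d]}\right).
\label{eq:demand}
\end{equation}

\begin{theorem}[Hardness with Two Demand Levels]
\label{thm:demand}
With two equally likely demand levels in an acyclic network, it is coNP-hard to decide whether full revelation is optimal.
In particular, computing an optimal signal is NP-hard.
\end{theorem}

The construction in Appendix~\ref{app:demand} feeds the demand into the circuit of Theorem~\ref{thm:universal}.
One additional edge is used at some demand exactly when the encoded formula is satisfiable.
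Thus the FPTAS of~\cite{Griesbach2024} cannot be replaced by an exact polynomial-time algorithm unless $\mathrm{P}=\mathrm{NP}$.

\section{Conclusion}
\label{sec:conclusion}

This paper analyzes public signals in affine routing games through the slope jumps of the equilibrium cost.
The sign of each jump is set by an electrical flow.
Excluding upward jumps gives a complete classification of information-safe route structures.
Arranging zero jumps lets a network compute with the belief, which makes exact signaling NP-complete with two states.
Approximation remains tractable for every fixed number of states.

For a navigation service, a single uncertain road is thus no guarantee that full disclosure is best or that its optimality can be checked efficiently.
Differences in access between vehicle classes also matter, since they can make disclosure harmful on only two roads.

Some questions remain open.
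Our single-commodity networks are not planar in general, and we do not know the complexity for planar networks.
The running time of the approximation scheme is exponential in the number of states, and the best possible dependence on that number is unknown.

\newpage
\appendix

\section{Proofs for Main Results}
\label{app:proofs}

The proofs follow the order of the main text.
For a polytope $F$, we write $\lin F$ for the linear space parallel to $\aff F$.

\subsection{Active-Face Slope Test}
\label{app:slope}

\begin{proofof}{Theorem~\ref{thm:slope}}
Define $x(b)$ and $K(b)$ for all $b\in\R^E$ by minimizing $\Phi_b$ and applying Eq.~\eqref{eq:cost}.
With $w=-A^{-1}b$, the load $x(b)$ is the projection of $w$ onto $P$ in the norm $\|\cdot\|$.
For a nonempty face $F$, let $N_F$ be the cone of vectors $v$ such that every point of $F$ maximizes $\langle v,\cdot\rangle$ over $P$.
Define the cell
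\[
R_F=\{b:-A^{-1}b\in F+N_F\}.
\]
The cone $N_F$ spans the orthogonal complement of $\lin F$.
The cells are therefore full-dimensional polyhedra, and they form the standard subdivision associated with a projection~\cite{Robinson1992}.
Every $b$ belongs to the cell of its active face.

\emph{Part (i).}
We prove both formulas for all $b\in R_F$.
Let $x=x(b)$.
Both $x-w$ and $z_F$ are orthogonal to $\lin F$, and $x-z_F\in\lin F$.
Hence
\[
K(b)=\langle x-w,x\rangle=\langle x-w,z_F\rangle=\|z_F\|^2-\langle w,z_F\rangle=K_F(b).
\]
Let $n\in\lin F$ be the unit normal of $F'$ pointing into $F$, so that $h(y)=\langle n,y-z_{F'}\rangle$.
The vector $z_F-z_{F'}$ lies in $\lin F$ and is orthogonal to $\lin F'$.
Thus $z_F-z_{F'}=h(z_F)n$.
Since $z_F$ and $x-w$ are orthogonal to $n$,
\[
\|z_{F'}\|^2=\|z_F\|^2+h(z_F)^2,
\qquad
\langle n,w\rangle=\langle n,x\rangle=h(x)-h(z_F).
\]
It follows that $K_F(b)-K_{F'}(b)=-h(z_F)^2-h(z_F)\langle n,w\rangle=-h(z_F)h(x)$.

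\emph{Part (ii).}
Uniqueness of the projection gives
\[
(F+N_F)\cap(G+N_G)=(F\cap G)+N_{F\vee G},
\]
where $F\vee G$ is the smallest face containing $F$ and $G$.
When nonempty, this set has codimension $\dim(F\vee G)-\dim(F\cap G)$.
Two distinct cells therefore meet in codimension at least two, unless one face is a facet of the other.

Take a segment of strictly positive offsets that avoids all intersections of codimension at least two.
Along it, $K$ is continuous and piecewise affine.
At a breakpoint $b$, the segment passes between cells $R_{F'}$ and $R_F$, where $F'$ is a facet of $F$.
The latency vector $Ax(b)+b$ is strictly positive, and its minimum over $P$ is attained on all of $F$.
So $F$ is a face of an admissible face.
A small perturbation of the latency vector shows that $F$ is itself admissible.
By assumption $h(z_F)\ge0$.
Thus $K=K_{F'}$ on one side of the breakpoint and $K\le K_{F'}$ on the other, so the slope does not increase.

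Hence $K$ is concave on the segment.
Every segment in $\R^E_+$ is a limit of such segments, and continuity gives concavity on $\R^E_+$.
For any posterior split, Jensen's inequality now yields
\[
\sum\nolimits_\theta\mu^0_\theta K(b^\theta)\le\sum\nolimits_j\alpha_jC(\mu^j)\le C(\mu^0).
\]
The left side is the cost of full revelation.

\emph{Part (iii).}
Since $z_F\in\aff F\setminus F$, some facet $F'$ of $F$ has $h(z_F)<0$.
Choose $x^0$ in the relative interior of $F'$ and a positive vector $c$ whose minimizers over $P$ form $F$.
Scale $c$ so that $\bar b=c-Ax^0$ is positive, and put $b^\pm=\bar b\mp\varepsilon An$.
For small $\varepsilon>0$, both vectors are positive and $x^0+\varepsilon n\in F$.

At $b^+$, the load $x^0+\varepsilon n$ has latency vector $c$, so it is the equilibrium and $b^+\in R_F$.
At $b^-$, the load $x^0$ has latency vector $c+\varepsilon An$, whose minimizers form $F'$ for small $\varepsilon$.
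So $b^-\in R_{F'}$, and likewise $\bar b\in R_{F'}$.
Part (i) gives
\[
\tfrac12K(b^+)+\tfrac12K(b^-)-K(\bar b)=-\tfrac{\varepsilon}{2}h(z_F)>0 .
\]
Full revelation is therefore harmful when $b^+$ and $b^-$ are equally likely.
\end{proofof}

\subsection{Information-Safe Route Structures}
\label{app:safe}

We use two known facts about a route family.
First, the routes are exactly the minimal sets meeting every cut, and a resource lies in some route if and only if it lies in some cut~\cite{Edmonds1970}.
Second, the family is series-parallel if and only if every route meets every cut in exactly one resource~\cite{Gurvich1977,Karchmer1993}.
The second fact is the characterization of monotone read-once Boolean functions by their minterms and maxterms.
We also note that, by minimality, each resource $e$ of a cut $T$ satisfies $p\cap T=\{e\}$ for some route $p$.

\begin{proofof}{Theorem~\ref{thm:safe}}
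By Theorem~\ref{thm:slope}, each of (i) and (ii) is equivalent to the following property:
\begin{equation}
z_F\in F\quad\text{for all demands, all slopes, and all admissible faces }F.
\label{eq:safe}
\end{equation}

\emph{Eq.~\eqref{eq:safe} implies (iii).}
Choose a positive latency vector $c^0$ that maximizes the total number of shortest routes over all commodities.
Let $F_i$ be the face of $P_i$ on which $c^0$ is minimized.
Set
\[
\Lambda=\sum\nolimits_j\lin F_j,
\qquad
M_i=F_i+\Lambda .
\]
Each $M_i$ is an affine space parallel to $\Lambda$.
We establish three properties.

\emph{(a) If $c\ge0$ and $c\cdot v=0$ for all $v\in\Lambda$, then every point of $F_i$ minimizes $c$ over $P_i$.}
The vector $(1-r)c^0+rc$ is positive for $0\le r<1$ and takes a constant value on each $F_j$.
If the claim fails, there is a first $r<1$ at which a route outside some $F_j$ ties with the routes in $F_j$.
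All previous shortest routes are still shortest at this $r$.
This contradicts the choice of $c^0$.

\emph{(b) Every point of $M_i$ with inclusion-minimal support belongs to $F_i$.}
For given slopes, let $z^j$ be the point of least norm in $M_j$.
For positive demands, $\sum_jd_jF_j$ is an admissible face with direction space $\Lambda$.
Its electrical flow is $\sum_jd_jz^j$, because this point lies in its affine hull and is orthogonal to $\Lambda$.
Apply Eq.~\eqref{eq:safe} with $d_i=1$ and let the other demands tend to zero.
This gives $z^i\in F_i$ for all slopes.

Now let $z\in M_i$ have minimal support.
No nonzero vector in $\Lambda$ is supported within $\supp z$, since adding a multiple of it would remove a coordinate of $z$.
Give slope $\varepsilon$ to the resources in $\supp z$ and slope $1$ to the others.
Then $\|z^i\|^2\le\|z\|^2\to0$ as $\varepsilon\to0$, so the coordinates of $z^i-z$ outside $\supp z$ tend to zero.
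Restriction to those coordinates is injective on $\Lambda$.
Hence $z^i\to z$, and $z\in F_i$.
This is a limiting form of the relation between weighted least squares and basic solutions in~\cite{BenTal1990}.

\emph{(c) For every $y\in M_i$, some route in $F_i$ is contained in $\{e:y_e>0\}$.}
If the support of $y$ is not minimal, a nonzero vector in $\Lambda$ is supported within it.
Move along this vector or its negative until a coordinate first vanishes.
No coordinate changes to the opposite sign.
Repeating the step reaches a minimal-support point $z$ with $\{e:z_e>0\}\subseteq\{e:y_e>0\}$.
By (b), $z$ is a convex combination of routes in $F_i$, and any route in that combination has the required property.

Let $q\in\Routes_i$.
A linear functional that is bounded below on the polyhedron $M_i+\R^E_+$ is nonnegative and vanishes on $\Lambda$.
By (a) and separation, $\one_q\in M_i+\R^E_+$.
Thus some $y\in M_i$ satisfies $y\le\one_q$.
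By (c), $q$ contains a route in $F_i$, and so equals that route.
We conclude that $F_i=P_i$ for every $i$, and $\Lambda=\sum_j\lin P_j$.

Finally, let $T$ be a cut of commodity $i$.
By (c), no point of $M_i$ vanishes on $T$.
The projection of $M_i$ onto $\R^T$ is then an affine space that misses the origin.
So a vector $c$ supported on $T$ satisfies $c\cdot y=1$ on $M_i$.
Each $e\in T$ is the only resource of $T$ on some route, which forces $c=\one_T$.
Therefore $\one_T$ vanishes on $\Lambda$ and is constant on every $P_j$.
This is (iii).

\emph{(iii) implies (iv).}
Applying (iii) to the commodity that owns the cut shows that each of its routes meets each of its cuts exactly once.
So every $\Routes_i$ is series-parallel.

Suppose a cut $T$ of commodity $i$ contains a resource on some route of commodity $j$.
By (iii), every route of $j$ meets $T$, so $T$ contains a cut $T'$ of $j$.
The resources of $T'$ lie on routes of $i$.
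By (iii) again, every route of $i$ meets $T'$, and minimality gives $T'=T$.
If two blocks share a resource, we can apply this observation along chains of intersecting cuts.
The two blocks then have the same cuts and are identical.

\emph{(iv) implies Eq.~\eqref{eq:safe}.}
Up to unused coordinates, $P$ is a product of the route polytopes of the distinct blocks, each scaled by the total demand that passes through it.
Each block is series-parallel, because its routes meet its cuts exactly once.
The property that every face contains its electrical flow holds for a single point and is preserved by scaling and products.
It remains to show that parallel composition of series-parallel families preserves it.

A face of a parallel composition is a face of one component or has the form $F=\conv(F'\cup F'')$, with one face from each component.
A point of $\aff F$ can be written as
\[
rz_{F'}+(1-r)z_{F''}+v'+v'',
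\qquad
r\in\R,\quad v'\in\lin F',\quad v''\in\lin F''.
\]
Its squared norm is $r^2\|z_{F'}\|^2+(1-r)^2\|z_{F''}\|^2+\|v'\|^2+\|v''\|^2$.
The minimum has $v'=v''=0$ and $0\le r\le1$.
By induction $z_{F'}\in F'$ and $z_{F''}\in F''$, so $z_F\in F$.
\end{proofof}

\subsection{Realizing Piecewise-Affine Costs}
\label{app:universal}

A \emph{circuit} is an acyclic directed multigraph whose nodes carry potentials $y_v(\mu)$.
Each edge $e=(u,v)$ has a conductance $\kappa_e>0$ and a threshold $\tau_e(\mu)$ that is affine in $\mu$.
Its flow is
\[
x_e=\kappa_e(y_v-y_u-\tau_e)^+ .
\]
We require each node to satisfy, at every belief, the \emph{node law}
\begin{equation}
\sum_{e\text{ leaving }v}x_e-\sum_{e\text{ entering }v}x_e=g_vy_v+h_v,
\label{eq:node}
\end{equation}
with constants $g_v>0$ and $h_v\in\R$.
A pair of nodes $(v,\bar v)$ \emph{represents} a function $u$ if $y_v=-y_{\bar v}=\sigma(u+\omega)$ for constants $\sigma>0$ and $\omega$.
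Exchanging the two nodes represents $-u$.

\begin{lemma}[Exact Circuit Simulation]
\label{lem:circuit}
Given a ReLU program, one can construct in polynomial time a circuit with rational data that represents its output.
Only $k-1$ thresholds depend on the belief.
The construction also gives a rational bound $Y$ on all $|y_v|$.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:circuit}}
\emph{Inputs.}
For each input $\mu_\theta$, create nodes with $y_v=\mu_\theta$ and $y_{\bar v}=-\mu_\theta$.
Add the edge $(v,\bar v)$ with conductance $1$ and threshold $-1-3\mu_\theta$.
Its flow is $1+\mu_\theta$, so both nodes satisfy Eq.~\eqref{eq:node} with coefficient $g=1$.

We process the instructions in order and use $\kappa=4^{-j}$ for instruction $j\ge1$.
Existing potentials never change.
Each gadget changes the net outflow of an existing node by an affine function of that node's own potential, so it only changes the constants in the node law.

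\emph{Positive part.}
Given a node $v$ and a level $\beta$, create two nodes with
\[
y_{w^+}=\tfrac12(y_v-\beta)^+,
\qquad
y_{w^-}=-\tfrac12(\beta-y_v)^+ .
\]
Add the edge $(w^+,v)$ with threshold $\beta$ and the edge $(v,w^-)$ with threshold $-\beta$, both of conductance $\kappa$.
Their flows are $\kappa y_{w^+}$ and $-\kappa y_{w^-}$.
Both new nodes satisfy the node law with $g=\kappa$.
The net outflow of $v$ changes by
\[
\tfrac\kappa2(\beta-y_v)^+-\tfrac\kappa2(y_v-\beta)^+=-\tfrac\kappa2(y_v-\beta).
\]
Suppose $(v,\bar v)$ represents $u$ with constants $\sigma,\omega$.
Apply the gadget to $v$ at level $\sigma\omega$ and to $\bar v$ at level $-\sigma\omega$.
The first node $w^+$ and the second node $w^-$ have potentials $\pm\frac\sigma2u^+$, so they represent $u^+$.

\emph{Affine combination.}
Consider $cu+c'u'+c''$, where $(v,\bar v)$ and $(v',\bar v')$ represent $u$ and $u'$ with constants $\sigma,\omega$ and $\sigma',\omega'$.
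Using the identities $u=u/2+u/2$ and $0=u-u$, and exchanging nodes when needed, we may assume $c,c'>0$.
The two pairs may consist of the same nodes.
Define
\[
\frac1{\sigma''}=2\Bigl(\frac c\sigma+\frac{c'}{\sigma'}\Bigr),
\qquad
\lambda=\frac{c\sigma''}{\sigma},
\qquad
\lambda'=\frac{c'\sigma''}{\sigma'},
\]
so that $\lambda+\lambda'=1/2$.
For each of the four choices $(p,p')\in\{v,\bar v\}\times\{v',\bar v'\}$, create a node $w$ with
\[
y_w=\lambda y_p+\lambda'y_{p'} .
\]
Add edges $(w,p)$ and $(w,p')$ with conductances $\kappa\lambda$ and $\kappa\lambda'$.
Give both the threshold $-2Y$, where $Y$ is specified below.
Their flows are then affine in the potentials.
Up to a constant, the outflow of $w$ is
\[
\kappa\lambda(y_p-y_w)+\kappa\lambda'(y_{p'}-y_w)=\tfrac\kappa2y_w .
\]
Up to a constant, the inflow that $p$ receives as a first argument is
\[
\kappa\lambda\sum_{p'\in\{v',\bar v'\}}(y_p-\lambda y_p-\lambda'y_{p'})=2\kappa\lambda(1-\lambda)y_p ,
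\]
because $y_{v'}+y_{\bar v'}=0$.
The same calculation applies to second arguments.
So all node laws remain affine.
The nodes for $(v,v')$ and $(\bar v,\bar v')$ represent the new value with constants $\sigma''$ and $\omega''=c\omega+c'\omega'-c''$.

\emph{Validity and size.}
Instruction $j$ creates nodes with $g\ge4^{-j}/2$ and lowers each existing coefficient by at most $4^{-j}$.
Since $\sum_{i>j}4^{-i}=4^{-j}/3$, all coefficients remain positive, including those of the inputs.
When a gadget node is created, its edges all enter it or all leave it, so no cycle arises.

Let $Y$ be $1$ plus the sum of $|\beta|$ over all positive-part gadgets.
The potentials and levels do not depend on $Y$, and induction gives $|y_v|\le Y$.
The numbers $1/\sigma$ and $\omega$ follow affine recursions whose coefficients are, up to sign and a factor $2$, constants of the program.
They therefore have polynomial bit length, and so do all other circuit data.
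\end{proofof}

The next construction turns a circuit into a network.
Number its $n$ nodes in topological order by $\lev(v)\in\{1,\ldots,n\}$.
Add a source $s$, a sink $t$, and edges $(s,v)$ and $(v,t)$ for every circuit node $v$.
Given constants $g'_v,g''_v>0$, a constant $X$, and a bounded function $\ell(\mu)$, assign the new edges the flows
\begin{equation}
x_{sv}=X+\frac{h_v}2+g'_v\Bigl(\frac\ell2+y_v\Bigr),
\qquad
x_{vt}=X-\frac{h_v}2+g''_v\Bigl(\frac\ell2-y_v\Bigr).
\label{eq:outer}
\end{equation}
Choose $X$ large enough that these flows are always positive.

\begin{lemma}[Network Embedding]
\label{lem:embed}
Suppose $x_{sv}-x_{vt}=g_vy_v+h_v$ for every node and belief.
Then there are positive slopes, nonnegative offsets, and a constant $L_0$ such that the assigned flow is a Wardrop equilibrium with demand $\sum_vx_{sv}$ and route latency $L_0+\ell$.
An offset depends on the belief only if the corresponding circuit threshold does, and the dependence is affine.
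\end{lemma}

\begin{proofof}{Lemma~\ref{lem:embed}}
The hypothesis and Eq.~\eqref{eq:node} give flow conservation at every circuit node.
For a constant $M$, define the latencies
\[
\begin{array}{c|cc}
\text{edge}&\text{slope}&\text{offset}\\ \hline
(s,v)&\;1/g'_v\;&M\lev(v)-(X+h_v/2)/g'_v\\
(v,t)&1/g''_v&M(n+1-\lev(v))-(X-h_v/2)/g''_v\\
e=(u,v)&1/\kappa_e&M(\lev(v)-\lev(u))+\tau_e(\mu)
\end{array}
\]
and take $M$ large enough that all offsets are nonnegative.
Set
\[
\pi_s=0,
\qquad
\pi_v=M\lev(v)+\ell/2+y_v,
\qquad
\pi_t=M(n+1)+\ell .
\]
By Eq.~\eqref{eq:outer}, the latency of $(s,v)$ is $\pi_v-\pi_s$ and that of $(v,t)$ is $\pi_t-\pi_v$.
A circuit edge $e=(u,v)$ has latency
\[
M(\lev(v)-\lev(u))+\max\{y_v-y_u,\tau_e\}\ge\pi_v-\pi_u,
\]
with equality when $x_e>0$.
Thus every route has latency at least $\pi_t$, and every used route has latency exactly $\pi_t$.
Take $L_0=M(n+1)$.
\end{proofof}

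\begin{proofof}{Theorem~\ref{thm:universal}}
Apply Lemma~\ref{lem:circuit}, and let $o$ be the node with $y_o=\sigma(f+\omega)$.
Put
\[
\Gamma=\sum\nolimits_{v\ne o}g_v,
\qquad
\rho=\min\{1,g_o/\Gamma\},
\qquad
\ell=\rho y_o .
\]
For $v\ne o$, take $g'_v=g''_v=g_v/2$.
Eq.~\eqref{eq:outer} gives
\[
x_{sv}-x_{vt}=g_vy_v+h_v,
\qquad
x_{sv}+x_{vt}=2X+g_v\ell/2 .
\]
At the output node, take
\[
g'_o=\frac{g_o/2-\Gamma\rho/4}{1+\rho/2}>0,
\qquad
g''_o=\frac{g_o/2+\Gamma\rho/4}{1-\rho/2}>0 .
\]
Then
\[
x_{so}-x_{ot}=g_oy_o+h_o,
\qquad
x_{so}+x_{ot}=2X-\Gamma\ell/2 .
\]
Lemma~\ref{lem:embed} applies.
The flow leaving $s$ equals the flow entering $t$, and their sum is $2nX$.
So the demand is $nX$ at every belief, and
\[
C(\mu)=nX\bigl(L_0+\rho\sigma(f(\mu)+\omega)\bigr).
\]
This is the required identity with $\eta=nX\rho\sigma$.
The offsets in state $\theta$ are their values at the belief concentrated on $\theta$.
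Suitable $X$ and $M$ of polynomial bit length are obtained from the circuit data and the bound $Y$.
\end{proofof}

\subsection{Two-State Signaling in Networks}
\label{app:hard}

We reduce from 3-SAT.
We may assume that the formula has at least one clause and that neither the all-false nor the all-true assignment satisfies it.

\begin{lemma}[A Formula on the Belief Line]
\label{lem:sat}
From such a formula, one can construct in polynomial time a ReLU program for a function $f:[0,1]\to[0,1]$ with $f(0)=f(1/2)=f(1)=0$.
If the formula is unsatisfiable, $f$ vanishes identically.
If it is satisfiable, $f(\mu^*)=1$ for some $\mu^*$.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:sat}}
Let the formula have $n$ variables.
Starting from $u_0=\mu$, compute
\[
z_j=(3u_{j-1}-1)^+-(3u_{j-1}-2)^+,
\qquad
u_j=3u_{j-1}-2z_j,
\qquad j=1,\ldots,n.
\]
Give the positive literal of variable $j$ the score $(2z_j-1)^+$ and the negative literal the score $(1-2z_j)^+$.
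The deficit of a clause is $(1-S)^+$, where $S$ is the sum of its literal scores.
Let $f=(1-D)^+$, where $D$ is the sum of the deficits.

If $f(\mu)>0$, every clause has a literal with positive score.
Opposite literals never both have positive score, so the formula is satisfiable.
Conversely, let $\chi\in\{0,1\}^n$ be a satisfying assignment and put $\mu^*=\sum_j2\chi_j3^{-j}$.
Induction gives $z_j=\chi_j$ and $u_j=\sum_{i>j}2\chi_i3^{j-i}\in[0,1]$.
All deficits then vanish, and $f(\mu^*)=1$.

At $\mu\in\{0,1/2,1\}$, we have $u_j=z_j=\mu$ for all $j$.
At $1/2$, all scores are zero.
At $0$ and $1$, the scores encode an assignment that violates a clause.
So $f$ vanishes at all three points.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:hard}}
\emph{Hardness.}
Apply Theorem~\ref{thm:universal} to $-f$, which gives $C=C_0-\eta f$ with one uncertain edge.
Take the prior $1/2$.
Both full revelation and the absence of a signal cost $C_0$.
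If the formula is unsatisfiable, every signal costs $C_0$.
If it is satisfiable, the split with equally likely posteriors $\mu^*$ and $1-\mu^*$ costs at most $C_0-\eta/2$.
Thus \textsc{Signaling} is NP-hard, and deciding optimality of full revelation is coNP-hard.
If we instead realize $C=C_0+\eta f$, a harmful signal exists exactly when the formula is satisfiable.

\emph{Membership.}
We use the support formulation of~\cite{Griesbach2022}.
By Carath\'eodory's theorem applied to the graph of $C$, every attainable signal cost is attained with at most $k+1$ posteriors.
A certificate specifies, for each posterior and commodity $i$, a set $U_i$ of edges.

For one posterior $\mu$, introduce edge flows $x^i$ and node labels $\pi^i$, and write $x=\sum_ix^i$.
Require $x^i$ to be an $s_i$--$t_i$ flow of value $d_i$ supported on $U_i$.
Require also $\pi^i_{s_i}=0$ and
\[
\pi^i_v-\pi^i_u\le a_ex_e+b_e(\mu)
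\quad\text{for every edge }e=(u,v),
\quad\text{with equality on }U_i.
\]
Finally, impose $0\le x^i_e\le d_i$ and $0\le\pi^i_v\le\Pi$, where $\Pi$ bounds all path latencies at feasible loads.
These constraints define a polytope in $(\mu,(x^i),(\pi^i))$.
A cycle carrying flow of one commodity would have positive latency, which the equalities exclude.
So each solution is an equilibrium, with cost $\sum_id_i\pi^i_{t_i}$.
Every equilibrium arises from some choice of supports, using shortest-path distances truncated at $\Pi$.

Multiplying the variables of each posterior by its probability gives a linear program of polynomial size for the whole signal.
A posterior of probability zero contributes nothing, because its polytope is bounded.
Minimizing or maximizing cost in this program verifies in polynomial time that a signal meets the target, improves on full revelation, or is harmful.
For parallel links, write the same constraints on each commodity's available links.
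\end{proofof}

\subsection{Parallel Links}
\label{app:links}

\begin{proofof}{Theorem~\ref{thm:links}}
Membership in NP was shown in Appendix~\ref{app:hard}.
Take a 3-SAT formula with $n$ variables and $m$ clauses, and set $\gamma=2^{-n-2}$.

\emph{Gates.}
The links are arranged in $n+3$ layers.
Layer $j\le n$ has links $T_j$ and $N_j$ for the positive and negative literals of variable $j$.
Layer $n+1$ has a link $Q$ for each clause.
The last two layers contain one link each, $R$ and $o$.
To each link $w$, assign an affine expression in the belief and in variables $r_{uw}\in[0,1]$ indexed by earlier links $u$:
\begin{align*}
\varphi_{T_j}&=\mu-2^{-j}-\sum\nolimits_{i<j}2^{-i}(1-r_{N_iT_j})-\gamma,\\
\varphi_{N_j}&=-\mu+2^{-j}+\sum\nolimits_{i<j}2^{-i}r_{T_iN_j}-\gamma,\\
\varphi_Q&=\sum\nolimits_{u\text{ literal of }Q}r_{uQ}-\tfrac12,
\qquad
\varphi_R=\sum\nolimits_Qr_{QR}-m+\tfrac12,
\qquad
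\varphi_o=r_{Ro}.
\end{align*}
Each $r_{uw}$ has a positive coefficient $c_{uw}$.
Let $\Omega\ge1$ be a polynomially bounded integer that bounds the sum of all these coefficients and all possible values of $|\varphi_w|$.
Put $\varepsilon=\gamma/(4\Omega)$.

\emph{The game.}
For each variable $r_{uw}$ with $w$ in layer $j$, create a commodity with links $\{u,w\}$ and demand $\varepsilon^jc_{uw}$.
Interpret $r_{uw}$ as the fraction of this commodity on $u$.
Let $D'$ be the total demand of these commodities.
Add a captive commodity on $o$ with demand $D=6D'/\varepsilon^{n+3}$, and put $B=D+\Omega$.

All slopes equal $1$.
A link $w$ in layer $j$ has offset $B-\varepsilon^j\bar\varphi_w(\mu)$, where $\bar\varphi_w$ is $\varphi_w$ with all fractions set to $1$.
For $w=o$, subtract a further $D$.
The offsets are nonnegative and affine in $\mu$, and all numbers have polynomial bit length.

Fix an equilibrium at belief $\mu$, and let $y_w$ be $B$ minus the latency of $w$.
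For $w$ in layer $j$,
\[
y_w=\varepsilon^j\varphi_w-q_w,
\qquad
0\le q_w\le\Omega\varepsilon^{j+1},
\]
where $q_w$ is the load from commodities whose other link lies in a later layer.
In particular, $|y_w|\le2\Omega\varepsilon^j\le1$ and $y_o=\varepsilon^{n+3}r_{Ro}\ge0$.

Call a link $u$ \emph{on} if $\varphi_u\ge\gamma$ and \emph{off} if $\varphi_u\le-\gamma$.
If $u$ is on and lies in layer $j$, then $y_u\ge3\Omega\varepsilon^{j+1}>y_w$ for every later link $w$.
So $u$ is strictly cheaper, and all fractions $r_{uw}$ equal $1$.
If $u$ is off, then $y_u\le-4\Omega\varepsilon^{j+1}<y_w$ for every later link, and all these fractions equal $0$.

\emph{Unsatisfiable formulas.}
At every belief, at least one of $T_j,N_j$ is off.
Indeed, if this holds for all $i<j$, then
\[
\varphi_{T_j}+\varphi_{N_j}=\sum\nolimits_{i<j}2^{-i}(r_{N_iT_j}+r_{T_iN_j}-1)-2\gamma\le-2\gamma .
\]
Hence some truth assignment makes every literal that is not off true.
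If the formula is unsatisfiable, this assignment violates a clause, all of whose literals must be off.
That clause link is off, so $R$ is off and $y_o=0$.

\emph{Satisfiable formulas.}
For a satisfying assignment $\chi$, take $\mu^*=\sum_i\chi_i2^{-i}+2^{-n-1}$.
Suppose that for each $i<j$, the true literal of variable $i$ is on and the false one is off.
Then $\varphi_{T_j}=\Delta_j-\gamma$ and $\varphi_{N_j}=-\Delta_j-\gamma$, where
\[
\Delta_j=\mu^*-2^{-j}-\sum\nolimits_{i<j}\chi_i2^{-i}.
\]
We have $\Delta_j\ge2\gamma$ if $\chi_j=1$, and $\Delta_j\le-2\gamma$ if $\chi_j=0$.
The same property therefore holds for $j$.
By induction, all true literals are on.
So all clause links and $R$ are on, and $y_o=\varepsilon^{n+3}$.

\emph{Cost comparison.}
Put $C_0=B(D+D')$.
Since $C(\mu)=\sum_wx_w(B-y_w)$ and $|y_w|\le1$,
\[
|C(\mu)-(C_0-Dy_o)|\le D' .
\]
For an unsatisfiable formula, every signal costs at least $C_0-D'$.
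For a satisfiable formula, the split with equally likely posteriors $\mu^*$ and $1-\mu^*$ costs at most
\[
C_0-\tfrac12D\varepsilon^{n+3}+D'=C_0-2D' .
\]
The target $C_0-2D'$ separates the two cases.
\end{proofof}

\subsection{Approximation with Few States}
\label{app:fptas}

\begin{lemma}[Relative Stability]
\label{lem:stable}
Let $b,b'\ge0$ and $0<\gamma\le1/2$.
If $|(b'-b)\cdot y|\le\gamma\Phi_b(y)$ for every $y\in P$, then $K(b')\le(1+9\sqrt\gamma)K(b)$.
\end{lemma}

\begin{proofof}{Lemma~\ref{lem:stable}}
Write $x=x(b)$, $x'=x(b')$, and $\phi=\Phi_b(x)$.
The hypothesis gives
\[
(1-\gamma)\Phi_b(x')\le\Phi_{b'}(x')\le\Phi_{b'}(x)\le(1+\gamma)\phi .
\]
Optimality of $x$ then implies $\frac12\|x'-x\|^2\le\Phi_b(x')-\phi\le4\gamma\phi$.
Since $\|x\|^2\le2\phi$,
\[
\tfrac12\|x'\|^2\le\tfrac12\|x\|^2+4\sqrt\gamma\,\phi+4\gamma\phi .
\]
Now $K(b)=\phi+\frac12\|x\|^2\ge\phi$ and $K(b')=\Phi_{b'}(x')+\frac12\|x'\|^2$.
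Hence $K(b')\le K(b)+(5\gamma+4\sqrt\gamma)\phi\le(1+9\sqrt\gamma)K(b)$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop:fptas}}
Assume $\varepsilon\le1$ and set $\xi=\varepsilon^2/567$.
Let $D=\sum_id_i$ and $B=1+\sum_{\theta,e}b^\theta_e$.
Every $y\in P$ satisfies $y_e\le D$ and $\sum_ey_e\ge D$.
So for every $b\ge0$,
\[
\Phi_b(y)\ge\phi_0:=\frac{D^2\min_ea_e}{2|E|}.
\]
Put $\delta=\xi\min\{1/k,\ \phi_0/(2DB)\}$.
Let $Z$ consist of $0$ and the numbers $\delta(1+\xi)^j$, from $j=0$ up to the first one that is at least $1$.
The \emph{grid beliefs} are the normalizations of the nonzero vectors in $Z^k$.
For fixed $k$, their number and bit length are polynomial in the input length and $1/\varepsilon$.

Fix a belief $\mu$.
Round each coordinate at random to a neighboring point of $Z$, preserving its mean.
The resulting vector $m$ satisfies $|m_\theta-\mu_\theta|\le\xi\mu_\theta+\delta$, so its coordinate sum $|m|$ is within $2\xi$ of $1$.
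The identity $\mu=\E\bigl[|m|\cdot m/|m|\bigr]$ writes $\mu$ as a convex combination of grid beliefs $\nu=m/|m|$.
Each of them satisfies $|\nu_\theta-\mu_\theta|\le6\xi\mu_\theta+2\delta$.
For all $y\in P$, it follows that
\[
|(b(\nu)-b(\mu))\cdot y|\le6\xi\,b(\mu)\cdot y+2\delta DB\le7\xi\,\Phi_{b(\mu)}(y).
\]
Lemma~\ref{lem:stable} gives $C(\nu)\le(1+9\sqrt{7\xi})C(\mu)=(1+\varepsilon)C(\mu)$.

Splitting each posterior of an optimal signal in this way gives a signal on the grid with cost at most $1+\varepsilon$ times the optimum.
The algorithm evaluates $C$ on the grid and minimizes $\sum_\nu\alpha_\nu C(\nu)$ subject to $\alpha\ge0$ and $\sum_\nu\alpha_\nu\nu=\mu^0$.
This is a linear program of polynomial size.
\end{proofof}

\subsection{Unknown Demand}
\label{app:demand}

\begin{proofof}{Theorem~\ref{thm:demand}}
Let $f$ be the function from Lemma~\ref{lem:sat}, and call its argument $\ell\in[0,1]$.
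Append the instruction $f/2+f/2$, so that the program ends with an affine combination.

\emph{A network with affine equilibrium latency.}
Repeat the construction of Lemma~\ref{lem:circuit} with one change.
The input is represented by nodes $p,q$ with $y_p=\ell/4$ and $y_q=-\ell/4$, and there is no input edge.
All thresholds are now constant.
The node law holds everywhere, with $g_p,g_q\le0$ and with $g_v>0$ at all other nodes.

In Eq.~\eqref{eq:outer}, take $g'_v=g''_v=g_v/2$ for $v\notin\{p,q\}$, and take
\[
g'_p=1,\qquad g''_p=3-g_p,\qquad g'_q=3-g_q,\qquad g''_q=1 .
\]
Then $x_{sp}-x_{pt}=(3g'_p-g''_p)y_p+h_p$ and $x_{sq}-x_{qt}=(3g''_q-g'_q)y_q+h_q$.
So $x_{sv}-x_{vt}=g_vy_v+h_v$ at every node.
The proof of Lemma~\ref{lem:embed} does not use the signs of the $g_v$.
It gives a network with fixed latency functions in which the assigned flow is an equilibrium with route latency $L_0+\ell$.

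The demand is $\frac12\sum_v(x_{sv}+x_{vt})=nX+\kappa_0\ell$ for a constant $\kappa_0>0$.
Let $d^0=nX$ and $d^1=nX+\kappa_0$ be the two demand levels.
The equilibrium latency $\bar L(d)$ of this network is affine on $[d^0,d^1]$.
By Eq.~\eqref{eq:demand}, its continuation cost $\bar C$ is affine in the belief.

\emph{A test edge.}
Let $(o,\bar o)$ represent $f$ with constants $\sigma,\omega$.
Neither node has an incoming circuit edge, so we may choose the topological order with $\lev(\bar o)<\lev(o)$.
Add the edge $(\bar o,o)$ with slope $1$ and offset
\[
M(\lev(o)-\lev(\bar o))+2\sigma\omega,
\]
taking $M$ large enough that this is nonnegative.
Let $L$ and $C$ refer to the enlarged network.
At the old equilibrium with parameter $\ell$, the latency of the new edge is $\pi_o-\pi_{\bar o}-2\sigma f(\ell)$.
If $f(\ell)=0$, the old flow remains an equilibrium.
If $f(\ell)>0$, the route through $s,\bar o,o,t$ is strictly shorter than the used routes.

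For an unsatisfiable formula, we therefore have $C=\bar C$, and full revelation is optimal.

Suppose the formula is satisfiable, and let $d^*$ be a demand whose parameter satisfies $f(\ell)=1$.
Let $\Psi(d)$ and $\bar\Psi(d)$ be the minimum Beckmann potentials with and without the test edge.
Then $\Psi(d^0)=\bar\Psi(d^0)$ and $\Psi(d^*)<\bar\Psi(d^*)$.
For equilibria $x,x'$ at demands $d,d'$, convexity of the potential gives
\[
\Psi(d')\ge\Psi(d)+(Ax+b)\cdot(x'-x)\ge\Psi(d)+L(d)(d'-d).
\]
So $\Psi$ is convex with subgradient $L$, and the same holds for $\bar\Psi$ and $\bar L$.
Consequently
\[
\int_{d^0}^{d^*}\bigl(L(r)-\bar L(r)\bigr)\,dr=\Psi(d^*)-\bar\Psi(d^*)<0 .
\]
The ratio $\E_\mu[d^2]/\E_\mu[d]$ takes every value in $[d^0,d^1]$.
Hence $C(\mu)<\bar C(\mu)$ at some belief $\mu$.
Since $f(0)=f(1)=0$, the two costs agree at both endpoints.
Split the prior between $\mu$ and a suitable endpoint, with positive weight on $\mu$.
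This signal costs strictly less than $\bar C(1/2)$, which is the cost of full revelation.

Full revelation is thus optimal exactly when the formula is unsatisfiable.
The cost of a given rational signal can be evaluated in polynomial time, so computing an optimal signal is NP-hard.
\end{proofof}

\end{document}
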